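\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\p{\partial}
\def\CC{\mathbb{C}}
\def\bt{{\bf t}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Elliptic solutions to the BKP hierarchy and dynamics of their simple and multiple poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the elliptic solutions to the BKP hierarchy, with no assumption on their poles, and show that their tau-functions are entire in all the times. For generic times, either all zeros of the tau-function are simple, or all of them are double and the tau-function is the square of a KdV tau-function. In the first case we find the equations of motion in all higher times, prove that arbitrary initial positions and velocities occur, and identify the generic level sets of the integrals with open subsets of Prym varieties.
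\end{abstract}

\section{Introduction}

The link between poles of solutions to soliton equations and many-body systems goes back to Airault, McKean and Moser \cite{AMM}, who treated the Korteweg--de Vries (KdV) equation. Krichever \cite{K80} identified the poles of elliptic solutions to the Kadomtsev--Petviashvili (KP) equation with particles of the elliptic Calogero--Moser system. For KP the picture was later completed in two respects. It was extended to all times of the hierarchy \cite{Shiota,PZ21}, and to configurations with colliding poles \cite{Wilson,BN}. Our aim is to reach the same stage for the B-version of the KP hierarchy (BKP).

The BKP hierarchy \cite{DJKM82} has times $\bt=(t_1,t_3,t_5,\ldots)$. We put $t_1=x$ and denote $\p=\p_x$ by a prime and $\p_{t_3}$ by a dot. Let
$$
F^{[k]}(\bt)=F\bigl(t_1-2k^{-1},\,t_3-\tfrac23k^{-3},\ldots\bigr),\qquad
\xi(\bt,k)=\sum_{n\ {\rm odd}}t_nk^n .
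$$
A function $\tau$ is a tau-function if $\psi=e^{\xi}\tau^{[k]}/\tau$ satisfies $\res_k k^{-1}\psi(\bt,k)\psi(\bt',-k)=1$. With $v=\p\log\tau$ and $u=v'$, the first equation of the hierarchy (the BKP equation) reads
\begin{equation}\label{bkp}
u''''+30uu''+60u^3-5\dot v''-30u\dot v-5\p_{t_3}^2\log\tau+9\p_{t_5}v=0 .
\end{equation}

Let $\sigma,\zeta,\wp$ be the Weierstrass functions of a lattice $\Lambda$, and let ${\cal E}=\CC/\Lambda$. Rudneva and Zabrodin \cite{RZ} studied the solutions with $u=-\sum_{i=1}^N\wp(x-x_i)$. Assuming that the $x_i$ are distinct, they proved that
\begin{equation}\label{rz}
\ddot x_i+6\sum_{j\ne i}(\dot x_i+\dot x_j)\wp'(x_i-x_j)
-72\sum_{j\ne k\ne i}\wp(x_i-x_j)\wp'(x_i-x_k)=0 ,
\end{equation}
where $i,j,k$ in the last sum are pairwise distinct. They found a conserved spectral curve. The integrability of (\ref{rz}), its Hamiltonian structure and the number of poles of the $\psi$-function were left open.

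Zabrodin \cite{Z21} obtained (\ref{rz}) from the third Calogero--Moser flow for particles stuck in pairs. Krichever and Zabrodin \cite{KZ} showed that it is the condition for the linear problem in $t_3$ to have locally meromorphic wave solutions. Integrals of motion and the $\psi$-function of a relativistic deformation of (\ref{rz}) were studied in \cite{Z23,PZ23}. These works concern a single flow of distinct particles. Here we treat all the flows and make no assumption on the poles.

By an {\it elliptic solution} we mean a non-zero tau-function such that $\psi'/\psi$ is $\Lambda$-periodic in $x$. It is only required to be a formal series in $t_3,t_5,\ldots$ with coefficients entire in $x$. Tau-functions that differ by the exponential of an affine function of the times are identified. A change of the spectral parameter, which extends the removal of the factor $e^{cx^2/2}$ in \cite{RZ}, brings any elliptic solution to the {\it normalized} form
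\begin{equation}\label{form}
\tau=e^{b(t_3,t_5,\ldots)}\prod_{i=1}^N\sigma\bigl(x-x_i(t_3,t_5,\ldots)\bigr)
\end{equation}
(see Section 2). The roots $x_i$ may coincide. We assume that $N\ge1$.

For $a\in{\cal E}$ put $y=x-a$, and consider the skew form $\res_y fg'$ on Laurent series in $y$. A {\it pole datum} is a family of subspaces $V_a\subset\CC((y))$ with the following properties. Each $V_a$ is its own orthogonal complement, the pole orders in $V_a$ are bounded, and $V_a=\CC[[y]]$ for all but finitely many $a$. The pole orders that occur in $V_a$ form a strict partition $\mu(a)$. The {\it degree} of the datum is $\sum_a|\mu(a)|$. This notion is modelled on Wilson's adelic Grassmannian \cite{Wilson}.

\begin{theorem}\label{T1}
Normalized elliptic solutions with $N$ roots correspond bijectively to pole data of degree $N$. The datum of a solution is the only one such that, at $t_3=t_5=\ldots=0$, $\psi\in V_a$ for all $a$. The root at $a$ then has multiplicity $|\mu(a)|$. The tau-function is an entire function of the times, given by the convergent series (\ref{pf}).
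\end{theorem}

The main result describes the motion of the roots.

\begin{theorem}\label{T2}
Every normalized elliptic solution is of exactly one of two types.

{\rm (I)} For generic $\bt$ all roots are simple. For each odd $n$, the point $(x_i,\dot x_i)$ moves in $t_n$ along a vector field $X_n$ given by (\ref{flows}). These fields commute and are polynomial in the velocities, and $X_3$ is the system (\ref{rz}). Any distinct $x_i\in{\cal E}$ and any $\dot x_i\in\CC$ are the initial data of exactly one normalized solution.

{\rm (II)} For generic $\bt$ all roots are double. Up to a change of the spectral parameter, $\tau=T(\bt/2)^2$ with a KdV tau-function $T$. The double roots $a_1,\ldots,a_{N/2}$ satisfy
\begin{equation}\label{amm}
\sum_{j\ne i}\wp'(a_i-a_j)=0,\qquad \dot a_i=12\sum_{j\ne i}\wp(a_i-a_j).
\end{equation}
Every configuration that satisfies the first set of these equations occurs.
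\end{theorem}

In particular, every local solution of (\ref{rz}) continues through all collisions to a holomorphic map $\CC\to{\rm Sym}^N{\cal E}$. The next theorem shows that nothing is lost in passing from the single equation (\ref{bkp}) to the hierarchy.

\begin{theorem}\label{T3}
Let $\tau=e^{b}\prod_i\sigma(x-x_i)^{m_i}$, with positive integers $m_i$, solve (\ref{bkp}). Here $b$ and $x_i$ are holomorphic near $t_3=t_5=0$, and the $x_i$ are distinct in ${\cal E}$. Write $u=-m_iy^{-2}+\sum_{s\ge0}u_sy^s$ with $y=x-x_i$. Then $m_i\le2$ and
\begin{align}
&\ddot x_i+6\dot u_0-12u_1(\dot x_i+6u_0)-36u_3=0&&\text{if }m_i=1,\label{m1}\\
&\dot x_i=-6u_0,\qquad u_1=0,\qquad \dot u_2=24u_5&&\text{if }m_i=2.\label{m2}
\end{align}
Moreover, $u$ is the restriction of a normalized elliptic solution of the hierarchy.
\end{theorem}

Equation (\ref{m1}) is the local form of (\ref{rz}) found in \cite{KZ}. The last theorem settles two of the three questions left in \cite{RZ}. Integrability is understood as the existence of $N$ independent integrals and $N$ independent commuting flows that preserve them.

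\begin{theorem}\label{T4}
The fields $X_n$ have $N$ independent common integrals $H_1,\ldots,H_N$, defined by (\ref{R}). For generic $H$ the spectral curve is smooth of genus $2N$. Whenever it is smooth, the following holds.

{\rm (a)} The normalized solutions with this spectral curve are parametrized bijectively by its $N$-dimensional Prym variety. The level set of the integrals, modulo permutations, is the Zariski open subset where the roots are simple. All flows are linear on it, and $X_1,X_3,\ldots,X_{2N-1}$ are independent at each point.

{\rm (b)} The $\psi$-function with unit residue at $x=x_1$ has $2N-2$ poles on the curve, counted with multiplicity, besides one pole at each fixed point of the involution.
\end{theorem}

Theorem \ref{T1} is proved in Section 2. Section 3 contains the equations of motion and the proof of Theorem \ref{T3}. Section 4 deals with multiple roots and completes the proof of Theorem \ref{T2}. Theorem \ref{T4} is proved in Sections 5 and 6. Local expansions are collected in the appendix.

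\section{Elliptic solutions to the BKP hierarchy and their pole data}

\subsection*{Known facts and normalization}

We use three standard facts. The first \cite{DJKM82,Z21b} is that $\psi=We^{\xi}$, where $W=1-2v\p^{-1}+\ldots$ satisfies $W^*\p W=\p$. One has $\p_{t_n}\psi=B_n\psi$, where $B_n=({\cal L}^n)_+$ and ${\cal L}=W\p W^{-1}$. In particular, $B_3=\p^3+6u\p$. Every operator $W_0=1+O(\p^{-1})$ with $W_0^*\p W_0=\p$ is the initial value of a unique formal solution, and this solution has a tau-function.

The second fact is the addition formula \cite{Shigyo}. Put $\{f,g\}=fg'-f'g$ and
$$
\Omega(k_1,\ldots,k_n)=\prod_{i<j}\frac{k_j-k_i}{k_j+k_i}\;
e^{\sum_j\xi(\bt,k_j)}\,\frac{\tau^{[k_1]\ldots[k_n]}}{\tau}.
$$
Then $\Omega(k_1,k_2,k_3)=\psi(k_1)\Omega(k_2,k_3)-\psi(k_2)\Omega(k_1,k_3)+\psi(k_3)\Omega(k_1,k_2)$. The limit $k_3\to\infty$ gives
\begin{equation}\label{fay}
\Omega'(k_1,k_2)=\{\psi(k_1),\psi(k_2)\}.
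\end{equation}
Let $\nabla(k)=\sum_{n\ {\rm odd}}k^{-n}\p_{t_n}$. The limit $k_1\to-k_2$ in these two identities gives
\begin{align}
\{\psi(-k),\psi(k)\}&=2k+4\nabla(k)v,\label{wr}\\
4\nabla(\kappa)\psi(k)&=\psi(-\kappa)\Omega(\kappa,k)-\psi(\kappa)\Omega(-\kappa,k),
\qquad|\kappa|>|k|.\label{gen}
\end{align}

The third fact \cite[Theorem 2]{Shigyo} is that a tau-function with $\tau(0)=1$ has the expansion
\begin{equation}\label{pf}
\tau=\sum_{\nu}\Pf(d_{\nu_i\nu_j})\,Q_\nu(\bt/2)
\end{equation}
in Schur $Q$-functions. Here $\nu$ runs over strict partitions, completed by a zero to even length, and $d_{ij}=-d_{ji}$. For $i>j$, the coefficient of $\epsilon_1^i\epsilon_2^j$ in
\begin{equation}\label{dij}
\frac{\epsilon_1-\epsilon_2}{\epsilon_1+\epsilon_2}
\Bigl(\tau^{[-1/\epsilon_1][-1/\epsilon_2]}(0)-1\Bigr)
\end{equation}
is $4d_{ij}$ if $j>0$, and $2d_{i0}$ if $j=0$.

\begin{lemma}\label{L1}
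A non-zero tau-function does not vanish identically at $t_3=t_5=\ldots=0$.
\end{lemma}

\begin{proof}
Give weight $0$ to $x$, weight $n$ to $t_n$ for $n\ge3$, and weight $1$ to $k_j^{-1}$. Let $P$ be the component of $\tau$ of lowest weight. After denominators are cleared, the lowest component of (\ref{fay}) is $PP^{[k_1][k_2]}=P^{[k_1]}P^{[k_2]}$, with $x$ not shifted. Hence $P^{[k]}P^{[-k]}=P^2$. The factors are polynomials in $k^{-1}$, so $P^{[k]}=P$. Thus $P$ does not depend on $t_3,t_5,\ldots$.
\end{proof}

For $\ell\in\Lambda$ put $\eta_\ell=\zeta(x+\ell)-\zeta(x)$. By Legendre's relation, $\ell\mapsto\ell$ and $\ell\mapsto\eta_\ell$ form a basis of ${\rm Hom}(\Lambda,\CC)$. This implies:
\begin{equation}\label{leg}
\text{if $F$ is entire and $F(x+\ell)=F(x)+c\eta_\ell$ for all $\ell$, then $F'=0$ and $c=0$.}
\end{equation}

For an elliptic solution, $\psi(x+\ell)=\chi_\ell(k)\psi(x)$ with $\chi_\ell$ independent of $x$. The operators $B_n$ are therefore periodic, and $\chi_\ell$ does not depend on any of the times. The constraint on $W$ gives $\chi_\ell(k)\chi_\ell(-k)=1$. Hence $\chi_\ell=\exp(\ell\tilde k+\eta_\ell\lambda)$, where $\tilde k-k$ and $\lambda$ are odd series in $k^{-1}$.

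Taking $\tilde k$ as the spectral parameter replaces ${\cal L}$ by $\tilde k({\cal L})$. This preserves the hierarchy up to a triangular linear change of times, and adds a constant to $u$. We call the solution normalized if $\tilde k=k$, that is, if
\begin{equation}\label{bloch}
\psi(x+\ell)=e^{\ell k+\eta_\ell\lambda(k)}\psi(x).
\end{equation}
Then $g=\log(\tau(x+\ell)/\tau(x))$ satisfies $g^{[k]}-g=\eta_\ell\lambda(k)$, so $\p_{t_n}g$ is a constant multiple of $\eta_\ell$. In other words,
\begin{equation}\label{per}
\p_{t_n}v\ \text{ is elliptic, and its integrals over the periods $\ell$ are proportional to $\eta_\ell$.}
\end{equation}
This gives the form (\ref{form}), and also $\lambda(k)=-2Nk^{-1}+\ldots$.

We shall use the function
$$
\phi(x)=\phi(x;k,\lambda)=e^{kx}\frac{\sigma(x+\lambda)}{\sigma(x)\sigma(\lambda)}
=\sum_{n\ge0}\phi_nx^{n-1},
$$
which has the multipliers $e^{\ell k+\eta_\ell\lambda}$. For $\lambda\notin\Lambda$, a meromorphic function with these multipliers is determined by its polar parts. It is therefore a linear combination of derivatives $\phi^{(j)}(x-a)$, as in Krichever's pole ansatz \cite{K80}.

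\subsection*{Two local lemmas}

Let $V=V^\perp\subset y^{-m}\CC[[y]]$, with pole orders $\mu$. Then $V$ contains $\CC+y^{m+1}\CC[[y]]$. Its image in the $2m$-dimensional symplectic space $y^{-m}\CC[[y]]/(\CC+y^{m+1}\CC[[y]])$ is Lagrangian, and every Lagrangian subspace arises in this way. So $V$ is defined by $m$ linear equations. For a series with coefficients in $\CC((k^{-1}))$, membership in $V$ means that these equations hold.

Call $s\in[-m,m]$ a {\it gap} if no element of $V$ has order $s$ at $y=0$. By isotropy and a count of dimensions, the gaps are the numbers $j\in\mu$ and the numbers $-j$ with $j\notin\mu$, where $1\le j\le m$.

\begin{lemma}\label{L2}
Let $w=\sum_{j\ge-m}w_jy^j$. For large $k$, and also over $\CC((k^{-1}))$, the condition $e^{ky}w\in V$ is equivalent to
\begin{equation}\label{graph}
w_{-j}=\sum_{l=0}^mM_{jl}(k)w_l,\qquad j=1,\ldots,m.
\end{equation}
Here the $M_{jl}=O(k^{-j-l})$ are rational functions, and $M_{10}=-2|\mu|k^{-1}+O(k^{-2})$.
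\end{lemma}

\begin{proof}
The equations of $V$ can be written as $f_s=\sum_{n<s}c_{sn}f_n$, one for each gap $s$. In the variables $Y=ky$ and $\hat w_j=k^{-j}w_j$ they are polynomial in $k^{-1}$. At $k=\infty$ they say that $e^Y\sum_j\hat w_jY^j$ contains no power $Y^s$ with $s$ a gap.

Suppose that $\hat w_j=0$ for $j>0$. The coefficient of $Y^s$ is then $q(s)/(s+m)!$, where
$$
q(s)=\sum_{j=-m}^0\hat w_j\,(s+m)(s+m-1)\cdots(s-j+1).
$$
If $\hat w_0=0$, then $q$ has degree less than $m$ and $m$ roots, so all $\hat w_j$ vanish. Hence the system can be solved for $\hat w_{-1},\ldots,\hat w_{-m}$, with coefficients regular at $k=\infty$.

If $\hat w_0=1$, then $q$ is monic and its roots are the gaps. Their sum is $2|\mu|-m(m+1)/2$. Comparing the coefficients of $s^{m-1}$ gives $\hat w_{-1}=-2|\mu|$.
\end{proof}

\begin{lemma}\label{L3}
Let $W,\tilde W$ be pseudo-differential operators with coefficients in $y^{-m}\CC[[y]]$. If $\res_y\,(We^{k'y})\,\p(\tilde We^{ky})=0$, then the coefficients of $W^*\p\tilde W$ are regular at $y=0$.
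\end{lemma}

\begin{proof}
The residue is a polynomial in $k+k'$ whose coefficients are series in $1/k$ and $1/k'$. We may therefore put $k'=s-k$ and expand in $1/k$. Integration by parts gives $\res_y\,e^{(s-k)y}\,W^*\p\tilde We^{ky}=0$ for all $s$. So the symbol of $W^*\p\tilde W$ has no polar part.
\end{proof}

\subsection*{Proof of Theorem \ref{T1}}

{\it The Bloch function of a datum.} Let $a_i$ be the points where $V_a\ne\CC[[y]]$, and let $m$ bound all the pole orders. Put $\vartheta_0=\prod_i\sigma(x-a_i)^m$, and let $M$ be its number of zeros in ${\cal E}$. Entire functions with the same automorphy factors as $\vartheta_0$ form an $M$-dimensional space. Fix a complement to $\CC\vartheta_0$ in it.

We look for $\psi=e^{kx}w$ that satisfies (\ref{bloch}) and lies in all $V_a$, with $w\to1$ as $k\to\infty$. Up to a scalar factor,
$$
w=\frac{(\vartheta_0+\vartheta_1)(x+\lambda/M)}{\vartheta_0(x)},
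$$
with $\vartheta_1$ in the complement. Conditions (\ref{graph}) are $M$ equations for the $M$ unknowns $(\vartheta_1,\lambda)$, and they are holomorphic in $k^{-1}$. At $k=\infty$ they have the solution $(0,0)$.

The differential at this point sends $(\vartheta_1,\lambda)$ to the polar parts of $\vartheta_1/\vartheta_0+\lambda\vartheta_0'/(M\vartheta_0)$. It is injective: the sum of the residues is $\lambda$, and $\vartheta_1/\vartheta_0$ is elliptic. The implicit function theorem gives a solution that is holomorphic in $k^{-1}$ and unique among formal series vanishing at $k=\infty$. By Lemma \ref{L2},
\begin{equation}\label{w1}
w=1-2k^{-1}\Bigl(\sum_i|\mu(a_i)|\,\zeta(x-a_i)+{\rm const}\Bigr)+O(k^{-2}).
\end{equation}

{\it The BKP constraint.} Write $e^{kx}w=We^{kx}$. By Lemma \ref{L3}, the operator ${\cal T}=W^*\p W=\p+\sum_{n\ge1}c_n\p^{1-n}$ has entire coefficients. It satisfies
$$
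{\cal T}(x+\ell)=e^{\eta_\ell\lambda(-\p)}\,{\cal T}(x)\,e^{\eta_\ell\lambda(\p)}.
$$
Suppose that $c_1,\ldots,c_{n-1}$ are constant and that $\lambda(k)+\lambda(-k)=\delta k^{-n}+\ldots$. Then $c_n(x+\ell)=c_n(x)+\delta\eta_\ell$. By (\ref{leg}), $c_n$ is constant and $\delta=0$.

By induction, ${\cal T}=\p\,c(\p)$ with constant coefficients. The series $c$ is even because ${\cal T}^*=-{\cal T}$. Thus $W_0=Wc(\p)^{-1/2}$ satisfies the constraint and defines a formal solution. Relation (\ref{bloch}) holds for all times, by the uniqueness of a solution with a given initial value.

{\it Convergence.} Choose the origin of $x$ away from the poles, and let $\tau(0)=1$. Put $\epsilon_j=1/k_j$ and
$$
F=\sqrt{c(k_1)c(k_2)}\;\tau^{[k_1][k_2]}/\tau\qquad\text{at }t_3=t_5=\ldots=0.
$$
By (\ref{fay}), $\frac{k_2-k_1}{k_2+k_1}e^{(k_1+k_2)x}F$ is an antiderivative of $\{e^{k_1x}w(k_1),e^{k_2x}w(k_2)\}$. This Wronskian is a Bloch function, and it has no residues because the $V_a$ are isotropic. So it is a combination of the functions $\phi^{(j)}(x-a_i;\,k_1+k_2,\,\lambda(k_1)+\lambda(k_2))$ with $j\ge1$.

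Termwise integration gives a second antiderivative of the same form, with $F$ replaced by $F^\sharp(x,\epsilon_1,\epsilon_2)/D(\epsilon_1,\epsilon_2)$. Here $F^\sharp$ and $D$ are holomorphic at the origin. The series $DF-F^\sharp$ is annihilated by $\epsilon_1+\epsilon_2+\epsilon_1\epsilon_2\p$. Looking at its terms of lowest degree in $\epsilon_1,\epsilon_2$, we see that it vanishes.

A formal power series that is a quotient of two convergent ones converges. Hence $F$ converges, and so does $c(k)=F|_{k_1=-k_2=k}$. Therefore (\ref{dij}) converges, and $|d_{ij}|\le R_0^{i+j}$ for some $R_0$. Hadamard's inequality gives $|\Pf(d_{\nu_i\nu_j})|\le(2R_0)^{|\nu|}$. Let $l(\nu)$ be the number of non-zero parts of $\nu$. The Cauchy identity \cite[III.8]{Mac} reads
$$
\sum_\nu2^{-l(\nu)}\rho^{2|\nu|}\,|Q_\nu(\bt/2)|^2=e^{\|\bt\|^2/2},\qquad
\|\bt\|^2=\sum_nn\rho^{2n}|t_n|^2 .
$$
Take $\rho>4R_0$. By the Cauchy--Schwarz inequality, (\ref{pf}) converges uniformly on bounded subsets of the Hilbert space ${\cal H}=\{\|\bt\|<\infty\}$. So $\tau$ is entire on ${\cal H}$, and in particular in $x$. It is a normalized elliptic solution, and (\ref{w1}) gives the multiplicities of its roots.

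{\it Bijectivity.} Take any normalized elliptic solution and put $t_3=t_5=\ldots=0$. By Lemma \ref{L1}, the poles of $\psi$ lie at the zeros of $\tau$ and have order at most $m=N$. By (\ref{fay}), $\res_y\psi(k_1)\psi'(k_2)=0$. Expand $\psi$ in $y$, and then expand its coefficients in $k^{-1}$. The resulting vectors span an isotropic subspace of the $2m$-dimensional symplectic space above. Extending it to a Lagrangian subspace at each zero, we get a datum with $\psi\in V_a$. By the uniqueness in the first step, ${\cal L}$ has the same initial value as the solution built from this datum. So the two solutions coincide.

Finally, suppose that $\psi$ lies in two different subspaces $V_a$ and $\tilde V_a$. Their sum has codimension less than $m$ in $y^{-m}\CC[[y]]$, where $m$ bounds the pole orders in both. It therefore contains a non-zero series $e^{ky}\sum_{j=1}^mP_j(k)y^{-j}$ with polynomials $P_j$. This series is orthogonal to $\psi(k')$. Put $\tilde W=\sum_jy^{-j}P_j(\p)$. The leading coefficient of $W^*\p\tilde W$ has a pole, which contradicts Lemma \ref{L3}.\qed

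\medskip

From now on $\tau$ is a function on ${\cal H}$, and $\tau^{[k]}$ is defined for $|k|>\rho$. A shift of the times gives a normalized solution with the same $\lambda(k)$. By Lemma \ref{L1}, the roots define a holomorphic map ${\cal H}\to{\rm Sym}^N{\cal E}$. We call $\bt$ {\it generic} if the number of distinct roots is maximal. Generic times form an open dense set, on which the roots are locally holomorphic and have constant multiplicities. Formulas that contain $e^\xi$ are used for $\bt$ with finitely many non-zero entries. Their consequences extend to other $\bt$ by continuity.

\section{Dynamics of poles}

\subsection*{Simple roots}

At a simple root $x_i$ we have $\mu=(1)$, and
\begin{equation}\label{Vp}
V_{x_i}=\{f=f_{-1}y^{-1}+f_0+f_1y+\ldots\ :\ f_1=p_if_{-1}\}
\end{equation}
for some $p_i\in\CC$. Applying (\ref{A1}) to the equation $\dot\psi=B_3\psi$, we get
\begin{equation}\label{xp}
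\dot x_i=-6p_i-6u_0,\qquad \dot p_i=12u_1p_i-6u_3,\qquad
u_s=-\frac1{s!}\sum_{j\ne i}\wp^{(s)}(x_i-x_j)\quad(s=0,1,3).
\end{equation}
This is the first order form of (\ref{rz}) that appears in \cite{Z21}. Thus $(x_i,p_i)$ are coordinates on the phase space
$$
{\cal M}=\{(x_i,\dot x_i):\ x_i\in{\cal E}\text{ distinct},\ \dot x_i\in\CC\}.
$$
By Theorem \ref{T1}, each point of ${\cal M}$ is the initial datum of exactly one normalized solution.

Let $\psi_j(k)$ be the Laurent coefficients of $\psi$ at $x_i$, and put
$$
[j,l]_i=\psi_j(-k)\psi_l(k)-\psi_l(-k)\psi_j(k).
$$
The equations of motion in all the times are
\begin{equation}\label{flows}
\sum_{n\ {\rm odd}}k^{-n}\p_{t_n}x_i=\frac14\,[-1,0]_i,\qquad
\sum_{n\ {\rm odd}}k^{-n}\p_{t_n}p_i=-[0,2]_i-\frac12\,[-1,3]_i .
\end{equation}
(The roots are functions of $t_3,t_5,\ldots$, and the flow $X_1$ is understood as $\p_{t_1}x_i=-1$.)

To prove them, note that the left hand side of (\ref{wr}) has the expansion $\sum_{j<l}(l-j)[j,l]_i\,y^{j+l-1}$. The coefficient of $y^{-2}$ in (\ref{wr}) gives the first equation. The coefficient of $y$ gives
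$$
\nabla(k)u_0=\tfrac14u_1[-1,0]_i+[-1,3]_i+\tfrac12[0,2]_i .
$$
By (\ref{A1}), the $t_3$-derivative of the first equation is
$$
\nabla(k)\dot x_i=3[0,2]_i-\tfrac32u_1[-1,0]_i-3[-1,3]_i .
$$
Since $p_i=-\dot x_i/6-u_0$, the second equation follows.

The right hand sides of (\ref{flows}) are functions on ${\cal M}$. Indeed, $\psi$ is the Bloch function of the datum (\ref{Vp}). By (\ref{wr}) and (\ref{per}), the product of the scalar factors in $\psi(k)$ and $\psi(-k)$ is fixed by
$$
\{\psi(-k),\psi(k)\}=2k+\sum_i[-1,0]_i\,\wp(x-x_i).
$$
Condition (\ref{graph}) now reads $w_{-1}=-2(kw_0+w_1)/(k^2-2p_i)$, and the differential used in Section 2 does not involve the $p_i$. Hence each coefficient in (\ref{flows}) is polynomial in the $p_i$ and holomorphic in the $x_i$. This defines the fields $X_n$. They commute because a joint solution passes through every point of ${\cal M}$. This proves all assertions about type (I).

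\subsection*{Proof of Theorem \ref{T3}}

The bound $m_i\le2$ and equations (\ref{m1}), (\ref{m2}) come from the Laurent expansion of (\ref{bkp}), which is given in the appendix. Put $t_5=0$ and define a datum $V(t_3)$ as follows. At a simple root take (\ref{Vp}) with $p_i=-\dot x_i/6-u_0$. At a double root take
\begin{equation}\label{V2}
V_{x_i}=\{f=f_{-2}y^{-2}+f_{-1}y^{-1}+\ldots\ :\ f_{-1}=0,\ \ 2f_2+u_2f_{-2}=0\}.
\end{equation}
Formulas (\ref{A1}) and (\ref{A2}), together with (\ref{m1}) and (\ref{m2}), show that $\p_{t_3}-B_3$ maps sections of $V(t_3)$ to sections of $V(t_3)$.

Let $\psi=e^{kx}w$ be the Bloch function of $V(t_3)$. Fix a regular point $x_0$, and choose a scalar series $\beta(k,t_3)$ such that $G=e^{-kx}(\p_{t_3}-B_3-\beta)\psi$ vanishes at $x_0$. Then
$$
G(x+\ell)=e^{\eta_\ell\lambda}\bigl(G(x)+\eta_\ell\dot\lambda\,w(x)\bigr).
$$
Consider the highest power of $k$ that occurs in $G$ or in $\dot\lambda$. Its coefficient in $G$ has no poles by Lemma \ref{L2}. By (\ref{leg}), both coefficients vanish. So there is no such power, and $G=0$.

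It follows that the Lax operator of $V(t_3)$ satisfies $\dot{\cal L}=[B_3,{\cal L}]$. Here $B_3=({\cal L}^3)_+$ by (\ref{w1}) and the BKP constraint. Let $\tilde\tau$ be the solution of the hierarchy with datum $V(0)$, restricted to $t_7=t_9=\ldots=0$. By uniqueness for the Lax equation, $u=\tilde u$ at $t_5=0$.

Put $\delta=v-\tilde v$. By (\ref{per}) and the form of $\tau$, the periods of $\dot\delta$ and $\p_{t_5}\delta$ are proportional to $\eta_\ell$. So any coefficient of their $t_5$-expansions that is independent of $x$ must vanish. In particular, $\delta$ is a constant at $t_5=0$, and we may take it to be zero.

Suppose that $\delta=O(t_5^n)$ with $n\ge1$. The $x$-derivative of (\ref{bkp}) expresses $\p_{t_5}u$ through derivatives of $v$ in $x$ and $t_3$. Hence $\delta'=O(t_5^{n+1})$. The coefficient of $t_5^n$ in $\delta$ is then independent of $x$, so it vanishes. By induction, $\delta=0$.\qed

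\section{Multiple poles}

Suppose that a normalized solution has a multiple root $x=a$ for generic $\bt$. We work near a generic point and put $y=x-a$. By Theorem \ref{T3} the root is double and (\ref{m2}) holds. By (\ref{A2}), $\psi=\alpha h$, where $\alpha$ does not depend on $x$ and
\begin{equation}\label{h}
h(k)=y^{-2}+r(k)+\gamma(k)y-\tfrac12u_2y^2+O(y^3).
\end{equation}
For large $k$, the function $\tau^{[k]}$ has a double zero at $y=y_1=2k^{-1}+O(k^{-3})$. So $h=e^{ky}y^{-2}(1-y/y_1)^2\bigl(1+y\,O(k^{-1})\bigr)$. This gives $r\sim-k^2/4$ and $\gamma\sim-k^3/12$.

For a function $F(k)$ write $F^-(k)=F(k)-F(-k)$. The right hand side of (\ref{wr}) has at most a double pole. The coefficient of $y^{-3}$ on the left is a non-zero multiple of $r^-$. Hence $r$ is even in $k$, and $h^-=\gamma^-y+O(y^3)$.

We show in three steps that $u$ solves the KdV equation. The idea of the first two steps, that a multiple component forces a function of low degree on the spectral curve, comes from Mumford's study of singularities of Prym theta divisors \cite{Mum}.

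\medskip\noindent
{\it Step 1: an identity for $r$.} Put $\hat\Omega(\kappa,k)=\Omega(\kappa,k)/(\alpha(\kappa)\alpha(k))$, so that $\hat\Omega'=\{h(\kappa),h(k)\}$. Let
$$
J(k)=\hat\Omega(\kappa,k)-\hat\Omega(-\kappa,k),\qquad
\delta=\frac{4\nabla(\kappa)}{\alpha(\kappa)\alpha(-\kappa)} .
$$
Equation (\ref{gen}) becomes
$$
G(k):=\frac{\delta\psi(k)}{\alpha(k)}=h(-\kappa)J(k)-h^-(\kappa)\hat\Omega(-\kappa,k).
$$
Differentiating $\psi=\alpha h$, we find the Laurent coefficients
$$
G_{-3}=-2\delta y,\qquad G_{-2}=\delta\log\alpha,\qquad
G_0=r\,\delta\log\alpha+\gamma\,\delta y+\delta r .
$$
Therefore
\begin{equation}\label{dr}
\delta r=G_0-rG_{-2}+\tfrac12\gamma G_{-3}.
\end{equation}
Integrating the Wronskians, we get
\begin{align*}
J(k)&=3\gamma^-(\kappa)y^{-1}+O(1), & \hat\Omega(-\kappa,k)&=O(y^{-2}),\\
J^-(k)&=C(\kappa,k)+O(y^4), & \hat\Omega(-\kappa,k)-\hat\Omega(-\kappa,-k)&=-3\gamma^-(k)y^{-1}+O(1),
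\end{align*}
where $C$ is the constant term of $J^-$. Hence
$$
G_{-3}=3\gamma^-(\kappa),\qquad G^-_{-2}=C,\qquad G_0^-=Cr(\kappa)+3\gamma^-(\kappa)\gamma^-(k).
$$
The function $r$ is even for all $\bt$, so the odd part of (\ref{dr}) vanishes. This gives
\begin{equation}\label{key}
\bigl(r(k)-r(\kappa)\bigr)\,C(\kappa,k)=\tfrac92\,\gamma^-(\kappa)\gamma^-(k).
\end{equation}

\medskip\noindent
{\it Step 2: the function $r$ has degree two.} Fix $\bt$, and let $V$ be the datum of the solution shifted to $\bt$. Write $\psi=\sum_{i,\,j<m}c_{ij}\phi^{(j)}(x-a_i)$. The conditions $\psi\in V_{a_i}$ form a square linear system for the $c_{ij}$. Conjugate its matrix by the block scalar matrix with entries $\phi(x_0-a_i)$. The entries then become polynomials in $z=k+\zeta(\lambda)$ whose coefficients are elliptic in $\lambda$.

By Lemma \ref{L2}, for large $k$ the system is a small perturbation of the condition that $w=e^{-kx}\psi$ has no poles. That condition has no non-zero solution for $\lambda\notin\Lambda$, and only constant solutions for $\lambda=0$. So the determinant is not identically zero, and the corank on the branch $\lambda=\lambda(k)$ equals one.

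This branch therefore lies on an algebraic curve. Let $\Gamma$ be the compact Riemann surface of the branch, and let $P_\infty$ be the point $k=\infty$. The surface $\Gamma$ does not depend on $\bt$, and it has the involution $\iota:(z,\lambda)\mapsto(-z,-\lambda)$. By Cramer's rule, $r$ and $\gamma$ are meromorphic on $\Gamma$. Outside a finite $\iota$-invariant set $\Sigma$, the function $h$ continues to a holomorphic family of Bloch functions $h(P)$ that lie in $V$. We enlarge $\Sigma$ so that on $\Gamma\setminus\Sigma$ we have $\gamma^-\ne0$, and the multipliers $\chi(P)$ determine $P$.

Let $P,Q\notin\Sigma$ and $Q\ne\iota P$. Then $\{h(P),h(Q)\}$ has no residues, and $\chi_\ell(P)\chi_\ell(Q)\ne1$ for some $\ell$. Its unique Bloch antiderivative is
$$
\bigl(\chi_\ell(P)\chi_\ell(Q)-1\bigr)^{-1}\int_x^{x+\ell}\{h(P),h(Q)\}\,dx .
$$
This is holomorphic in $(P,Q)$, and it equals $\hat\Omega$ near $P_\infty$. So $C$ is holomorphic on the connected set where $P,Q\notin\Sigma$ and $Q\ne P,\iota P$. Identity (\ref{key}) holds on this set, and shows that $r(P)\ne r(Q)$ there.

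Thus $r$ has degree two, and its only pole is the double pole at $P_\infty$. Two even functions of this kind with the same leading term $-k^2/4$ differ by a constant. Consequently, {\it the coefficient of $k^{-2}$ in $r$ does not depend on $\bt$}.

\medskip\noindent
{\it Step 3: the KdV equation.} Put $\varphi=\psi'/\psi=k+v^{[k]}-v$ and
$$
S=\varphi^2+2\varphi'+4u=\varphi^2+2u+2u^{[k]},\qquad \Delta=\dot v-u''-3u^2 .
$$
Substituting (\ref{h}) and using $u_1=0$, we find
\begin{equation}\label{S0}
S=4(u_0-r)+O(y^3).
\end{equation}
The function $S$ is invariant when $\bt$ is shifted by $[k]$ and $k$ is replaced by $-k$. So it is regular at $y=y_1$ as well. Hence, for large $k$, it is holomorphic in a fixed disc around $y=0$.

On the boundary circle, Taylor's formula gives $S=k^2-\frac43k^{-2}\Delta+O(k^{-3})$. By Cauchy's formula, the same expansion holds inside the disc, with $\Delta$ holomorphic. Now (\ref{S0}) and Step 2 show that $\Delta$ is equal to a constant $\Delta_0$ on the hypersurface $y=0$.

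The linear problem in $t_3$ gives $\dot\varphi=(\varphi''+3\varphi\varphi'+\varphi^3+6u\varphi)'$. Therefore
$$
\Delta^{[k]}-\Delta=\dot\varphi-\varphi'''-6u\varphi'-3\varphi'^2=\tfrac32\,\varphi S' .
$$
By (\ref{S0}), the right hand side vanishes at $y=0$. So $\Delta^{[k]}=\Delta_0$ on this hypersurface.

Suppose that $\Delta-\Delta_0=y^ng$, with $g$ not identically zero on $y=0$. Take a point where $y=0$ and $g\ne0$, and shift it by $[k]$ with $k$ large. At the shifted point both $y$ and $g$ are non-zero, which is a contradiction. Thus $\Delta\equiv\Delta_0$, and $\dot u=u'''+6uu'$.

\medskip\noindent
{\it End of the proof of Theorem \ref{T2}.} At a root of multiplicity $m$ we have $\Delta=3m(2-m)y^{-4}+\ldots$. So all roots are double, and (\ref{m2}) gives (\ref{amm}). By (\ref{h}), the datum at a generic time is (\ref{V2}). It is determined by the points $a_i$ alone.

Now let $a_i$ be any distinct points that satisfy the first equations in (\ref{amm}). By \cite{GUW}, this is the condition for $-2\sum_i\wp(x-a_i)$ to be an algebro-geometric KdV potential. Such a potential has an entire tau-function \cite{SW}. After rescaling $x$, we obtain a KdV tau-function $T$ such that $T(\bt/2)$ has simple zeros at the $a_i$ when $t_3=t_5=\ldots=0$.

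The square $T(\bt/2)^2$ is a BKP tau-function (see the appendix). It is elliptic, because the logarithmic derivative of the KdV wave function has coefficients that are differential polynomials in the potential. Its roots remain double for small times, so after normalization its datum is (\ref{V2}). By Theorem \ref{T1}, it is the only solution with this datum. This proves both the identification and the existence statement in (II).\qed

\medskip

The higher flows are needed for this dichotomy. Let $g_2=0$ and
$$
u=-\wp(x)-4\wp(2x)=-2\wp(x)-\sum_{\alpha=1}^3\wp(x-\omega_\alpha),
$$
where the $\omega_\alpha$ are the half-periods. Then $u''''+30uu''+60u^3=780g_3$, so $\tau=e^{78g_3t_3^2}\sigma(x)\sigma(2x)$ solves (\ref{bkp}). It has one double and three simple roots for all $t_3,t_5$. By Theorems \ref{T3} and \ref{T2}, it extends to a solution of the hierarchy, and the higher flows split the double root.

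\section{Integrals of motion and the spectral curve}

For a point of ${\cal M}$, the function $\sum_jc_j\phi(x-x_j)$ satisfies (\ref{Vp}) if and only if $K{\bf c}=0$, where
$$
K_{ii}=\phi_2-p_i,\qquad K_{ij}=\phi'(x_i-x_j)\quad(i\ne j).
$$
With $z=k+\zeta(\lambda)$, the determinant $R=\det K$ is $6^{-N}$ times the spectral determinant of \cite{RZ}. Following the approach to Calogero--Moser curves in \cite{TV,DP}, we regard it as a function on the surface of multipliers
$$
{\cal S}=\CC^2/\{(k,\lambda)\sim(k-\eta_\ell,\lambda+\ell)\}\cong(\CC^*)^2 .
$$
The coefficient $\phi_n$ is a function on ${\cal S}$ of parity $(-1)^n$ under $\iota:(k,\lambda)\mapsto(-k,-\lambda)$. It is polynomial in $k$, with $\p_k\phi_n=\phi_{n-1}$. The product $\sigma(\lambda)\phi_n$ is entire, and
\begin{equation}\label{phin}
\sigma(\lambda)\phi_n=\sigma(\lambda)\frac{k^n}{n!}+\sigma'(\lambda)\frac{k^{n-1}}{(n-1)!}+O(k^{n-2}).
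\end{equation}
At $\lambda=0$ this product equals $k^{n-1}/(n-1)!$ for $n\ge1$.

The polar part of $K$ at $\lambda=0$ is the rank one matrix $k\lambda^{-1}e^{k(x_i-x_j)}$. So $R$ is a polynomial in $k$ with at most a simple pole at $\lambda=0$. The leading coefficient of any such function on ${\cal S}$ is an elliptic function of $\lambda$ with at most one simple pole, and hence a constant. Subtracting multiples of the $\phi_n$ one by one, and using $K(-k,-\lambda)=K^T$, we obtain
\begin{equation}\label{R}
R=\sum_{j=0}^NH_j\,\phi_{2N-2j},\qquad H_0=2^{-N}(2N)!\,.
\end{equation}
This defines the functions $H_1,\ldots,H_N$ on ${\cal M}$.

For any $H\in\CC^N$, consider the curve $\sigma(\lambda)R=0$ in ${\cal S}$. Take $\lambda$ in a period parallelogram centered at $0$. By (\ref{phin}), for large $k$ the curve consists of one smooth branch $\lambda=\lambda_H(k)=-2Nk^{-1}+\ldots$. Adding a point $P_\infty$, we get a compact curve $\Gamma_H$. Since ${\cal S}$ contains no compact curves, $\Gamma_H$ is reduced and irreducible. In particular, the series $\lambda_H$ determines $H$.

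For a solution with simple roots, the series $\lambda(k)$ in (\ref{bloch}) equals $\lambda_H(k)$. It does not depend on the times. Hence {\it all the fields $X_n$ preserve all the $H_j$}.

For generic $H_1,\ldots,H_{N-1}$, the polynomial $\sigma(\lambda)R|_{\lambda=0}$ of degree $2N-1$ has simple roots. By Sard's theorem, $\Gamma_H$ is then smooth for almost all $H_N$. The singular points stay in a compact part of ${\cal S}$ when $H$ is bounded. So the set $B$ of all $H$ with smooth $\Gamma_H$ is the complement of a proper analytic subset of $\CC^N$.

Let $H\in B$. The differentials $\phi_j\,d\lambda/\p_kR$ are Poincar\'e residues, so they are holomorphic away from $P_\infty$. On the branch at infinity,
$$
\phi_j\sim\Bigl(1-\frac j{2N}\Bigr)\frac{k^j}{j!}\qquad(0\le j<2N).
$$
Thus the $j$-th differential vanishes at $P_\infty$ to order $2N-1-j$. The other zeros of $d\lambda/\p_kR$ are the $2N-1$ zeros of $\sigma(\lambda)$ on the affine curve. The total is $4N-2$, so the genus is $2N$. The differentials with odd $j$ are anti-invariant under $\iota$, and their orders at $P_\infty$ are $0,2,\ldots,2N-2$.

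The involution fixes $P_\infty$ and $P_0=(0,0)$. The latter lies on the curve because $\sigma(\lambda)R$ is odd. At the three other fixed points of $\iota$ in ${\cal S}$, the even function $R$ is regular and has zero differential. So a smooth curve does not pass through them. Thus $\iota$ has exactly two fixed points on $\Gamma_H$, and $\Gamma_H/\iota$ has genus $N$.

\section{The Prym variety and the poles of the $\psi$-function}

We use the following classical results \cite{Fay,DJKM82a}. Let a smooth curve of genus $2N$ have an involution with exactly two fixed points $P_0,P_\infty$, and let $k^{-1}$ be an odd local parameter at $P_\infty$. Its Prym variety is principally polarized, of dimension $N$, with theta function $\theta$. Let $A(P)$ be the vector of integrals of the normalized anti-invariant holomorphic differentials from $P_\infty$ to $P$. It is a period at $P=P_0$. Write $A=-2\sum_nU_nk^{-n}/n$ near $P_\infty$. Then, for a suitable quadratic form $q$,
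\begin{equation}\label{theta}
\tau_Z=e^{q(\bt)}\,\theta\Bigl(\sum_nU_nt_n+Z\Bigr)
\end{equation}
is a BKP tau-function for every $Z$. The function $\theta(A(P)+Z)$ has $2N$ zeros unless it vanishes identically. For generic $Z$, the ratio $\psi(\bt,k)/\psi(0,k)$ is the Baker--Akhiezer function. That is, it is the only function on the curve with poles at these zeros and with the behavior $e^\xi(1+O(k^{-1}))$ at $P_\infty$.

Apply this to $\Gamma_H$ with $H\in B$. The multiplier $\chi_\ell=e^{\ell k+\eta_\ell\lambda}$ is holomorphic and non-zero on $\Gamma_H\setminus P_\infty$. Near $P_\infty$ it equals $e^{\ell k}(1+O(k^{-1}))$. The uniqueness of the Baker--Akhiezer function gives (\ref{bloch}) with $\lambda=\lambda_H$ for generic $Z$, and hence for all $Z$. So $\tau_Z$ is a normalized elliptic solution with $N$ roots.

The orders of vanishing found in Section 5 show that $U_1,U_3,\ldots,U_{2N-1}$ form a basis of $\CC^N$. Therefore $\tau_Z$ determines the translated theta divisor. Since the polarization is principal, it determines the point $Z$ of the Prym variety. The theta divisor is reduced, so $\tau_Z$ is of type (I).

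The Prym varieties form a proper holomorphic family over $B$, of total dimension $2N$. Consider its open subset where the roots at $t_3=t_5=\ldots=0$ are simple. Sending a point to $(x_i,\dot x_i)$ gives an injective holomorphic map from this subset to $H^{-1}(B)/S_N$, compatible with the projections to $B$. The dimensions are equal, so the map is open.

Its image is also closed. Indeed, suppose that the images of a sequence converge. By properness, a subsequence converges to some $(H,Z)$. By Lemma \ref{L1} and Hurwitz's theorem, the roots of $\tau_Z$ are the limits of the roots, and so they are simple.

The set $H^{-1}(B)$ is the complement of a proper analytic subset in the connected manifold ${\cal M}$. It is therefore connected, and our map is an isomorphism. This shows that the $H_j$ are independent and identifies their level sets. By (\ref{theta}), $X_n$ is the constant vector field $U_n$.

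Finally, take any normalized solution with $\lambda(k)=\lambda_H(k)$. If it were of type (II), Step 2 of Section 4 would give a function $r$ of degree one on $\Gamma_H/\iota$. This is impossible, since that curve has genus $N\ge1$. So the solution has simple roots after a shift of the times, and it is one of the $\tau_Z$. This proves Theorem \ref{T4}(a).

Put $t_3=t_5=\ldots=0$, and divide $\psi$ by its residue at the simple root $x_1$. By (\ref{theta}), the result is
$$
\frac{\theta(A(P)+U_1x+Z)}{\theta(A(P)+U_1x_1+Z)},
$$
up to a factor that depends only on $x$ and an exponential factor that is singular only at $P_\infty$. The denominator is not identically zero, because $\psi$ does have a pole at $x_1$. So it has $2N$ zeros. They include $P_0$ and $P_\infty$, since $\theta(U_1x_1+Z)=0$.

By Lemma \ref{L1} applied to $\tau_{Z+A(P)}$, the numerator does not vanish at any of these zeros for generic $x$. Hence the divisor of poles is $P_0+P_\infty+D$, where $D$ is effective of degree $2N-2$. This is the number expected in \cite{RZ}, and Theorem \ref{T4} is proved.\qed

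\section{Conclusion}

We have classified the elliptic solutions to the BKP hierarchy and described the motion of their poles in all the times. The system (\ref{rz}) is one member of a commuting family, every solution of it comes from a tau-function, and its generic motion is linear on a Prym variety. The assumption that the roots are distinct excludes, apart from collisions, exactly the squares of KdV tau-functions.

Some questions remain. We have not addressed the Hamiltonian structure of (\ref{rz}), and Theorem \ref{T4} makes no claim about Poisson brackets. For singular spectral curves, Theorem \ref{T1} gives all the solutions, but we have not described the geometry of the level sets. Ellipticity enters the proof of the dichotomy only in Step 2 of Section 4. We do not know whether an arbitrary BKP tau-function with a multiple component in its divisor must be the square of a KdV tau-function.

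\section*{Appendix}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of equations (\ref{m1}) and (\ref{m2})}

Let $y=x-a$ and $u=-my^{-2}+\sum_{s\ge0}u_sy^s$. The coefficient of $y^{-6}$ in (\ref{bkp}) is $-60m(m-1)(m-2)$, so $m\le2$. For $m=1$, the coefficient of $y^{-1}$ is
$$
5\bigl(\ddot a+6\dot u_0-12u_1(\dot a+6u_0)-36u_3\bigr).
$$
For $m=2$, the coefficients of $y^{-4}$ and $y^{-3}$ are $60(\dot a+6u_0)$ and $360u_1$. Once they vanish,
$$
\dot v=2\dot ay^{-2}+e+\dot u_0y-\dot au_2y^2+\bigl(\tfrac13\dot u_2-\dot au_3\bigr)y^3+\ldots
$$
with some function $e(t_3,t_5)$. The coefficients of $y^{-2}$ and $y$ in (\ref{bkp}) then give
\begin{align*}
18\p_{t_5}a+240u_2+60e+360u_0^2&=0,\\
9\p_{t_5}u_0+10\dot u_2-720u_5-5\dot e-60u_0\dot u_0&=0 .
\end{align*}
The first relation and $u_0=-\dot a/6$ yield $9\p_{t_5}u_0=20\dot u_2+5\dot e+60u_0\dot u_0$. The second relation becomes $\dot u_2=24u_5$.

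\subsection*{Local expansions for the linear problem}

Let $f=\sum_{s\ge-m}f_sy^s$ and $F=(\p_{t_3}-B_3)f=\sum_sF_sy^s$. For $m=1$ put $p=-\dot a/6-u_0$. Then $F$ has at most a double pole, and
\begin{equation}\label{A1}
\begin{aligned}
F_{-2}&=6(f_1-pf_{-1}), & F_{-1}&=\dot f_{-1}+12f_2+6u_1f_{-1},\\
F_0&=\dot f_0+12f_3+6pf_1+6u_2f_{-1}, & F_1&=\dot f_1+12pf_2-6u_1f_1+6u_3f_{-1}.
\end{aligned}
\end{equation}
If $f_1=pf_{-1}$, then $F_1-pF_{-1}=(\dot p-12u_1p+6u_3)f_{-1}$. The bracket vanishes exactly when (\ref{m1}) holds.

For $m=2$ assume that $\dot a=-6u_0$ and $u_1=0$. Then $F=-6f_{-1}y^{-4}+\ldots$. If $f_{-1}=0$, then $F_{-3}=0$ and
\begin{equation}\label{A2}
F_{-2}=\dot f_{-2}+12f_1,\qquad F_{-1}=12(2f_2+u_2f_{-2}),\qquad
F_2=\dot f_2-6u_2f_1+12u_5f_{-2}.
\end{equation}
If also $2f_2+u_2f_{-2}=0$, then $2F_2+u_2F_{-2}=(24u_5-\dot u_2)f_{-2}$.

\subsection*{Squares of KdV tau-functions}

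Alexandrov \cite{Alex} proved that $T(\bt/2)$ is a BKP tau-function for every KdV tau-function $T$. A variant of his argument applies to the square. Let $\Psi$ be the KdV wave function, so that $\Psi(\bt/2,k)^2$ is the function $\psi$ associated with $T(\bt/2)^2$. Put $F(k)=\Psi(\bt/2,k)\Psi(\bt'/2,-k)$.

The KdV bilinear identity says that $\res_kk^{2n}F=0$ for all $n\ge0$. So $F(k)-F(-k)$ contains only positive powers of $k$. We also have $F(k)F(-k)=1+O(k^{-1})$, because the exponentials cancel. The identity
$$
F(k)^2+F(-k)^2=\bigl(F(k)-F(-k)\bigr)^2+2F(k)F(-k)
$$
now shows that the constant term of $F^2$ equals $1$. This is the BKP bilinear identity.

\end{document}
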